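\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[all]{xy}

\title[Exceptional modules and Richardson elements]{A direct proof of the
existence of exceptional $\Delta$-filtered modules in type $A$, and of
Richardson elements in seaweed Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
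\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Jensen, Su and Yu: over
the quasi-hereditary algebra attached to the double of a quiver of type $A$,
each $\Delta$-dimension vector belongs to exactly one isomorphism class of
exceptional $\Delta$-filtered modules. The module is given by a single matrix
with entries $0$ and $1$, and its exceptionality is checked by one induction
on matrix units. The same computation shows that this matrix is a Richardson
element of the corresponding seaweed Lie algebra in $\mathrm{gl}_N(k)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, assumed to have characteristic zero
whenever we speak of seaweed Lie algebras. A seaweed Lie algebra in a
reductive Lie algebra $\mathfrak{g}$ is the intersection $\fq$ of two
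parabolic subalgebras whose sum is $\mathfrak{g}$. The notion goes back to
Vladimir Dergachev and Alexandre Kirillov \cite{DK} for $\mathrm{gl}_N(k)$,
and to Dmitri Panyushev \cite{P} in general.

An element $x$ of the nilpotent radical $\fn$ of $\fq$ is called a Richardson
element if $[x,\fq]=\fn$, which means that its adjoint orbit is open in
$\fn$. Parabolic subalgebras always have such elements \cite{R}. This led
Michel Duflo and Dmitri Panyushev to ask the following, see \cite{JSY}.

\begin{question}
Do all seaweed Lie algebras contain Richardson elements?
\end{question}

Bernt Tore Jensen, Xiuping Su and Rupert Yu \cite{JSY} found a counterexample
in type $E_8$, and showed that the answer is positive in type $A$.

\begin{theorem}[{\cite[Theorem 1.2]{JSY}}]\label{seaweedtheorem}
Richardson elements exist in every seaweed Lie algebra in $\mathrm{gl}_N(k)$.
\end{theorem}

They deduced this from their main theorem, which concerns a quasi-hereditary
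quotient $\bD$ of the path algebra of the double of a quiver $Q$. The
definitions are recalled in Section \ref{double:section}.

\begin{theorem}[{\cite[Theorems 1.3 and 6.1]{JSY}}]\label{maintheorem}
Let $Q$ be a quiver of type $A_n$ with any orientation, and let
$\bd\in\mathbb{N}^n$. Then the exceptional $\Delta$-filtered $\bD$-modules
with $\Delta$-dimension vector $\bd$ form exactly one isomorphism class.
\end{theorem}

The proof in \cite{JSY} starts from the linearly oriented case, due to Thomas
Br\"ustle, Lutz Hille, Claus Ringel and Gerhard R\"ohrle \cite{BHRR}. Modules
attached to the linear pieces of $Q$ are glued at sinks and sources, following
certain orders on their indecomposable summands, and extension groups are
computed after each gluing. The simplest proof that we have found in the
literature is a later one by Jensen and Su \cite[Sections 3 and 4]{JS}. It
replaces the computation of extension groups by a count of endomorphisms, but
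retains the linear case, the gluing of modules and of morphisms, and the
orders. Jensen and Su have also treated the other Dynkin quivers \cite{JS} and
the other classical Lie algebras \cite{JS2}, which we do not consider here.

Our purpose is to prove both theorems with no separate linear case, no gluing,
no order on modules and no dimension count. We draw columns of
$d_1,\dots,d_n$ points in the plane, and let $x$ be the sum of the matrix units
given by certain horizontal arrows. A matrix unit in $\fn$ corresponds to a
pair of points. We show that, modulo $[x,\fq]$, it can be replaced by pairs
lying further along the same two rows, in a direction which depends only on
which of the two rows is higher. As the rows are finite, this gives
$[x,\fq]=\fn$.

This verification is the contribution of the paper; the objects to which it
applies are known. The passage from $\bD$-modules to matrices is due to Lutz
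Hille and Dieter Vossieck \cite{HV}, and the criterion for exceptionality is
contained in \cite[Section 3]{JS}. We reprove the little that we need of both.
Horizontal line diagrams for parabolic subalgebras come from \cite{BHRR}, and
Karin Baur \cite{B} gave an elementary proof in that case using Jordan forms.
For seaweed Lie algebras, such diagrams appear in
\cite[Sections 6 and 8]{JSY} as the outcome of the gluing. Our rule for
aligning the columns is the usual one for drawing the generic representation
of a quiver of type $A$, see \cite{A} and the remark closing
\cite[Section 3]{BR}.

Section \ref{double:section} translates the problem into matrices. Section
\ref{diagram:section} defines $x$ and contains the main computation. Theorems
\ref{maintheorem} and \ref{seaweedtheorem} are deduced in Sections
\ref{exceptional:section} and \ref{seaweed:section}, respectively.

\section{The double of a quiver of type $A$ and radical endomorphisms}
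\label{double:section}

In this section, we fix notation and describe $\Delta$-filtered modules and
their self-extensions by matrices. All modules are finite-dimensional left
modules, and paths are composed from right to left.

\subsection{The algebra $\bD$}

Let $Q$ be a quiver with vertices $1,\dots,n$, with at most one arrow between
$i$ and $i+1$ for each $i$, and no other arrows. Thus $Q$ is of type $A_n$, or
a disjoint union of quivers of type $A$. An arrow $\alpha$ goes from
$s(\alpha)$ to $t(\alpha)$. We write $i\succeq j$ if $Q$ has a path from $i$
to $j$, and $i\succ j$ if moreover $i\neq j$.

The double $\tilde Q$ is obtained by adding a reverse arrow $\alpha^*$ for
each arrow $\alpha$ of $Q$. The algebra $\bD$ is the quotient of $k\tilde Q$
by the relations
\begin{equation}\label{relations}
\alpha^*\alpha=\sum_{t(\gamma)=s(\alpha)}\gamma\gamma^*,
\qquad
\beta^*\alpha=0\quad\mbox{if }\beta\neq\alpha\mbox{ and }t(\beta)=t(\alpha),
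\end{equation}
where $\alpha,\beta,\gamma$ always denote arrows of $Q$.

Let $\Delta(i)$ be the projective $kQ$-module spanned by the paths starting at
$i$. It is a $\bD$-module on which every $\alpha^*$ acts as zero. A
$\bD$-module $M$ is \emph{$\Delta$-filtered with $\Delta$-dimension vector
$\bd$} if it has a filtration whose factors are the $\Delta(i)$, each occurring
$d_i$ times. Such a filtration splits over $kQ$, so that
$M\cong\bigoplus_i\Delta(i)^{d_i}$ as a $kQ$-module. As in \cite{JSY}, we call
$M$ \emph{exceptional} if $\Ext^1_{\bD}(M,M)=0$.

\begin{lemma}[cf.\ \cite{HV}]\label{pairs}
Let $P$ and $P'$ be projective $kQ$-modules.
\begin{itemize}
\item[(1)] The $\bD$-module structures on $P$ extending its $kQ$-module
structure correspond bijectively to the elements $x\in\Hom_{kQ}(P,\rad P)$,
where $x$ is the action of $\sum_\beta\beta\beta^*$. We denote the resulting
$\bD$-module by $(P,x)$.
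\item[(2)] A $kQ$-linear map $f:(P,x)\to(P',x')$ is $\bD$-linear if and only
if $x'f=fx$.
\end{itemize}
\end{lemma}

\begin{proof}
A non-trivial path has a unique last arrow. So for any projective $P$ and any
vertex $j$, the map
\begin{equation}\label{lastarrow}
\bigoplus_{t(\beta)=j}P_{s(\beta)}\longrightarrow(\rad P)_j,
\qquad (v_\beta)\longmapsto\sum\beta v_\beta,
\end{equation}
is bijective. Choosing linear maps $\beta^*:P_{t(\beta)}\to P_{s(\beta)}$ is
therefore the same as choosing the linear maps
$x_j=\sum_{t(\beta)=j}\beta\beta^*$ from $P_j$ to $(\rad P)_j$. For
$\alpha:i\to j$, we have
$$
x_j\alpha-\alpha x_i=
\alpha\Bigl(\alpha^*\alpha-\sum_{t(\gamma)=i}\gamma\gamma^*\Bigr)
+\sum_{t(\beta)=j,\ \beta\neq\alpha}\beta(\beta^*\alpha).
$$
By the injectivity of \eqref{lastarrow}, the relations \eqref{relations} hold
exactly when $x$ is $kQ$-linear. This proves (1). Part (2) follows in the same
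way from $x'_jf-fx_j=\sum_{t(\beta)=j}\beta(\beta^*f-f\beta^*)$.
\end{proof}

\subsection{$\Delta$-filtered modules as matrices}

Fix $\bd\in\mathbb{N}^n$, and a set $\Gamma$ with a map
$\pi:\Gamma\to\{1,\dots,n\}$ whose fibre over $i$ has $d_i$ elements. For
$a,b\in\Gamma$, we write $a\succeq b$ if $\pi(a)\succeq\pi(b)$, and $a\succ b$
if $\pi(a)\succ\pi(b)$. Set $P=\bigoplus_{a\in\Gamma}\Delta(\pi(a))$.

The space $\Hom_{kQ}(\Delta(j),\Delta(i))$ is zero unless $i\succeq j$. In that
case, it is spanned by right multiplication by the unique path from $i$ to
$j$, and this map has its image in the radical exactly when $i\neq j$. Hence,
in terms of the matrix units $E_{ab}$ indexed by $\Gamma$, the algebra
$\End_{kQ}(P)$ and its ideal $\Hom_{kQ}(P,\rad P)$ are
\begin{equation}\label{qandn}
\fq=\bigoplus_{a\succeq b}kE_{ab}
\qquad\mbox{and}\qquad
\fn=\bigoplus_{a\succ b}kE_{ab}.
\end{equation}
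Let $\bQ$ be the group of invertible elements of $\fq$.

\begin{proposition}[cf.\ \cite{HV,JS}]\label{dictionary}
\leavevmode
\begin{itemize}
\item[(1)] The map $x\mapsto(P,x)$ induces a bijection from the
$\bQ$-conjugacy classes in $\fn$ to the isomorphism classes of
$\Delta$-filtered modules with $\Delta$-dimension vector $\bd$.
\item[(2)] The module $(P,x)$ is exceptional if and only if $[x,\fq]=\fn$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{pairs}, it only remains to see that $(P,x)$ is
$\Delta$-filtered. Enumerate $\Gamma$ so that $a$ comes before $b$ whenever
$a\succ b$, and let $F_r$ be the sum of the first $r$ summands of $P$. Then
$x(F_r)\subseteq\rad F_{r-1}$. By Lemma \ref{pairs}, each $F_r$ is a
$\bD$-submodule, and its projection onto the $r$-th summand $(\Delta(i),0)$ is
$\bD$-linear with kernel $F_{r-1}$.

(2) Every self-extension of $(P,x)$ splits over $kQ$. By Lemma \ref{pairs},
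the self-extensions are thus, up to equivalence, the modules
$$
\Bigl(P\oplus P,\ \begin{pmatrix}x&y\\0&x\end{pmatrix}\Bigr),
\qquad y\in\fn,
$$
with the inclusion of the first summand and the projection onto the second.
The $kQ$-linear sections of this projection are the maps $v\mapsto(zv,v)$ with
$z\in\fq$. Such a map is $\bD$-linear if and only if $xz+y=zx$. So the
extension splits if and only if $y\in[x,\fq]$.
\end{proof}

\section{The diagram of a $\Delta$-dimension vector}\label{diagram:section}

In this section, we define an element $x\in\fn$ and prove that $[x,\fq]=\fn$.
We use only the description \eqref{qandn} of $\fq$ and $\fn$.

\subsection{Construction of the diagram}

Working from $i=1$ to $i=n$, choose integers $l_i$ and $u_i$ with
$u_i-l_i=d_i$ such that
\begin{equation}\label{alignment}
l_{i+1}=l_i\ \mbox{ if }i\to i+1,
\qquad
u_{i+1}=u_i\ \mbox{ if }i\leftarrow i+1.
\end{equation}
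We take
$$
\Gamma=\{(i,h)\in\mathbb{Z}^2\mid 1\leq i\leq n,\ l_i<h\leq u_i\},
\qquad \pi(i,h)=i,
$$
and say that $(i,h)$ lies in column $i$ and row $h$. Thus columns are aligned
at the bottom along arrows pointing to the right, and at the top along arrows
pointing to the left.

\begin{definition}\label{element}
Two distinct points of $\Gamma$ are \emph{neighbours} if they lie in the same
row and no point of $\Gamma$ lies between them. Their columns need not be
adjacent. We write $a\to b$ if $a$ and $b$ are neighbours and $a\succ b$, and
we set
$$
x=\sum_{a\to b}E_{ab}\in\fn.
$$
\end{definition}

\begin{example}\label{running}
We borrow the running example of \cite{JSY}, where $Q$ is
$1\leftarrow2\to3\to4\leftarrow5$ and $\bd=(1,2,1,3,2)$. Numbering the points
of $\Gamma$ column by column, we obtain the following diagram.
$$
\xymatrix@R=3mm{
 & & & 7 & 9\ar[l]\\
1 & 3\ar[l]\ar[rr] & & 6 & 8\ar[l]\\
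 & 2\ar[r] & 4\ar[r] & 5 &
}
$$
So $x=E_{24}+E_{45}+E_{31}+E_{36}+E_{86}+E_{97}$, which is the matrix obtained
by gluing in \cite[Section 8]{JSY}.
\end{example}

\subsection{Commutators with matrix units}

For $a\succeq b$, we have
\begin{equation}\label{commutator}
[x,E_{ab}]=\sum_{c\to a}E_{cb}-\sum_{b\to c}E_{ac}.
\end{equation}
Every matrix unit on the right-hand side belongs to $\fn$, has its first index
in the row of $a$, and has its second index in the row of $b$.

\begin{proposition}\label{key}
The element $x$ of Definition \ref{element} satisfies $[x,\fq]=\fn$.
\end{proposition}

\begin{proof}
Let $a=(i,g)$ and $b=(j,h)$ be points of $\Gamma$ with $a\succ b$. We have to
show that $E_{ab}\in[x,\fq]$.

Turning the whole picture, $Q$ included, through $180$ degrees exchanges left
with right and top with bottom, and so preserves the rule \eqref{alignment}.
It merely relabels the indices in $\fq$, $\fn$ and $x$, and it reverses the
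order of the rows. We may therefore assume that $g\leq h$.

Keeping $g$ and $h$ fixed, we use descending induction on $m=\min(i,j)$. It
suffices to find a commutator \eqref{commutator}, for the rows $g$ and $h$, in
which one term is $\pm E_{ab}$ and every other term has both indices strictly
to the right of column $m$. (For the largest possible $m$ there can be no
other terms, which starts the induction.)

\emph{Case $i<j$.} The arrows of $Q$ between $i$ and $j$ point to the right,
so
$$
l_j=l_i<g\leq h\leq u_j,
$$
and $(j,g)\in\Gamma$. Hence $a$ has a right neighbour $a'$ in one of the
columns $i+1,\dots,j$. Then $a\to a'$ and $a'\succeq b$, and we take
$$
[x,E_{a'b}]=E_{ab}+\sum_{c\to a',\ c\neq a}E_{cb}-\sum_{b\to c}E_{a'c}.
$$
In the first sum, $c$ can only be the right neighbour of $a'$. In the second,
$c$ is to the right of $b$, because $Q$ has the arrow $j-1\to j$. So all
indices in these sums are to the right of column $i$.

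\emph{Case $j<i$.} The arrows of $Q$ between $j$ and $i$ point to the left, so
$$
l_i<g\leq h\leq u_j=u_i,
$$
and $(i,h)\in\Gamma$. Hence $b$ has a right neighbour $b'$ in one of the
columns $j+1,\dots,i$. Then $b'\to b$ and $a\succeq b'$, and we take
$$
[x,E_{ab'}]=-E_{ab}-\sum_{b'\to c,\ c\neq b}E_{ac}+\sum_{c\to a}E_{cb'}.
$$
In the first sum, $c$ can only be the right neighbour of $b'$. In the second,
$c$ is to the right of $a$, because $Q$ has the arrow $i-1\leftarrow i$. So
all indices in these sums are to the right of column $j$.
\end{proof}

\begin{example}
Consider $E_{21}$ in Example \ref{running}. The second case of the proof gives
$[x,E_{23}]=-E_{21}-E_{26}$. The first case, applied to $E_{26}$, gives
$[x,E_{46}]=E_{26}$. Hence $E_{21}=-[x,E_{23}+E_{46}]$.
\end{example}

\begin{remark}
The proof involves no division, so Proposition \ref{key} holds with $k$
replaced by any commutative ring.
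\end{remark}

\section{Existence and uniqueness of exceptional $\Delta$-filtered modules}
\label{exceptional:section}

In this section, we combine the two propositions above.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $x$ be as in Definition \ref{element}. By Propositions \ref{dictionary}
and \ref{key}, the module $(P,x)$ is exceptional and $\Delta$-filtered, with
$\Delta$-dimension vector $\bd$.

By Proposition \ref{dictionary}, any module with these properties is
isomorphic to $(P,x')$ for some $x'\in\fn$ with $[x',\fq]=\fn$. The orbit map
$\bQ\to\fn$, $\sigma\mapsto\sigma x'\sigma^{-1}$, has the surjective
differential $z\mapsto[z,x']$ at the identity. So the orbit of $x'$ is open in
$\fn$, and likewise for $x$. Since $\fn$ is irreducible, the two orbits meet.
Thus $x'$ is conjugate to $x$, and $(P,x')\cong(P,x)$.
\end{proof}

\section{Richardson elements for seaweed Lie algebras in $\mathrm{gl}_N(k)$}
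\label{seaweed:section}

In this section, we deduce Theorem \ref{seaweedtheorem} directly from
Proposition \ref{key}, without using modules. We need the standard form of a
seaweed Lie algebra \cite{P,TY}: every seaweed Lie algebra in
$\mathrm{gl}_N(k)$ is conjugate to some $\fp\cap\fp'$, where $\fp$ consists of
the block upper triangular matrices for one division of $\{1,\dots,N\}$ into
intervals, and $\fp'$ of the block lower triangular matrices for another. The
nilpotent radical of $\fp\cap\fp'$ is spanned by its matrix units $E_{ab}$
such that $E_{ba}\notin\fp\cap\fp'$.

\begin{proof}[Proof of Theorem \ref{seaweedtheorem}]
We attach a quiver to $\fp\cap\fp'$ as in \cite[Section 8]{JSY}. Cut
$\{1,\dots,N\}$ wherever either division has a cut, obtaining consecutive
intervals $I_1,\dots,I_n$, and let $d_i=|I_i|$. Draw an arrow $i\to i+1$ if the
cut between $I_i$ and $I_{i+1}$ belongs to $\fp$ only, an arrow
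$i\leftarrow i+1$ if it belongs to $\fp'$ only, and no arrow if it belongs to
both.

Let $a\in I_i$ and $b\in I_j$. If $i\leq j$, then $E_{ab}\in\fp$, while
$E_{ab}\in\fp'$ if and only if no cut of $\fp'$ separates $a$ from $b$, that
is, if and only if $i\succeq j$. For $i\geq j$, the same holds with $\fp$ and
$\fp'$ exchanged. So, once $I_i$ is identified with column $i$ of $\Gamma$, the
Lie algebra $\fp\cap\fp'$ and its nilpotent radical are the spaces $\fq$ and
$\fn$ of \eqref{qandn}. By Proposition \ref{key}, the matrix $x$ is a
Richardson element.
\end{proof}

\begin{example}
Let $N=9$, let $\fp$ have blocks of sizes $3,1,5$, and let $\fp'$ have blocks
of sizes $1,6,2$. Then $Q$ and $\bd$ are those of Example \ref{running}, and
the matrix given there is a Richardson element of $\fp\cap\fp'$.
\end{example}

\end{document}
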